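# Quantum Supersymmetric Cosmology in Eleven Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the reduction of $D=11$ supergravity on a flat ten-torus to one timelike dimension, keeping all nonlinearities in the gravitino. The wave function of the Universe is a $2^{160}$-component spinor of Spin(288,32) subject to 32 supersymmetry constraints. We find the cubic term of these constraints in closed form. It transforms under the Weyl group of $E_{10}$ in the same inhomogeneous way as the Weyl vector. The quantum constraint algebra closes without anomaly, and the quartic term of the Hamiltonian vanishes identically. The squared mass in the Wheeler–DeWitt equation, a nontrivial operator in $D=4$ and $D=5$, is therefore a number. Its value is $\mu^2=620$. Exact plane-wave solutions exist on the whole mass shell, generically with $2^{128}$ polarizations. The tachyonic mass that suggests a bounce in $D=4$ is absent.

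## 1. Introduction

Near a spacelike singularity, the bosonic fields of $D=11$ supergravity [1] follow a billiard motion in the Weyl chamber of the hyperbolic Kac–Moody algebra $E_{10}$ [2]. To linear order, the gravitino transforms in a 320-dimensional representation of the compact subalgebra $K(E_{10})$ [3,4]. Homogeneous models allow one to ask whether this structure survives quantization and the four-fermion interactions.

Damour and Spindel answered this question for the Bianchi IX model of simple $D=4$ supergravity [5]. They showed that the quantum constraints close, and that the quartic fermions produce a $K(AE_3)$-invariant squared mass
$$\hat\mu^2=\tfrac12-\tfrac78(\hat N_F-3)^2 .\tag{1.1}$$
It is negative on most states, which led them to propose a cosmological bounce. They listed the extension to $D=11$ as an open problem. They later treated $D=5$ supergravity on a torus and again found an invariant, operator-valued mass [6]. In $D=11$, the billiard constraint was quantized without its cubic term in [7], and the part linear in fermions was written in terms of $E_{10}$ roots in [8]. To our knowledge, the closure of the full quantum algebra and the value of the mass have remained open.

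The first aim of this paper is to settle both questions for the torus reduction. The second is to explain the Kac–Moody invariance of the mass term. Instead of reducing the four-fermion terms of the action, we construct the cubic term of the constraint from the root system. We then prove that it is the only one compatible with classical local supersymmetry. The quantization scheme is that of [5,6], and the gravitino variables and $K(E_{10})$ generators come from [4,9].

## 2. Hamiltonian formulation

All fields depend on time only. The spatial coframe is taken upper triangular, $h^a_i=e^{-\beta^a}\mathcal N^a{}_i$ with $a=1,\dots,10$, and $B_{ijk}$ is the three-form. The shift and $B_{0ij}$ drop out of the action. Only the Hamiltonian and supersymmetry constraints remain.

Let $V$ be the space of linear forms in the $\beta$'s, with $\beta^a\cdot\beta^b=\delta^{ab}-\frac19$. The simple roots of $E_{10}$ are $\alpha_i=\beta^{i+1}-\beta^i$ for $i\le9$, and $\alpha_{10}=\beta^1+\beta^2+\beta^3$. The Weyl vector, defined by $\varrho\cdot\alpha_i=1$, is $\varrho=\sum_a(a-40)\beta^a$, with $\varrho^2=-1240$. The model involves the set $\Delta$ of the 165 roots
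$$\beta^b-\beta^a\quad(a<b),\qquad \beta^a+\beta^b+\beta^c\quad(a<b<c).$$

Let $\Sigma=\mathbb R^{32}$, with orthonormal basis $e_A$ and real symmetric Dirac matrices $\Gamma^a$. We call their products *monomials*. To the roots above we attach $\Gamma_\alpha=\Gamma^a\Gamma^b$ and $\Gamma_\alpha=\Gamma^a\Gamma^b\Gamma^c$. More generally, a root-lattice vector $\nu=\sum n_a\beta^a$ defines $\Gamma_\nu=\pm\prod(\Gamma^a)^{n_a}$. This matrix is antisymmetric exactly when $\nu^2/2$ is odd, and $\Gamma_\nu$ commutes with $\Gamma_{\nu'}$ exactly when $\nu\cdot\nu'$ is even [9].

The bosonic momenta $\pi_a,p_\alpha$ generate the vector fields $\partial_a=\partial/\partial\beta^a$ and $E_\alpha$. Here $E_{ab}=h^b_i\,\partial/\partial h^a_i$ and $E_{abc}\propto h^a_ih^b_jh^c_k\,\partial/\partial B_{ijk}$. Their nonzero commutators are
$$[\partial_a,E_\alpha]=-\alpha_aE_\alpha,\qquad [E_\gamma,E_{\gamma'}]=-\kappa E_{\gamma+\gamma'},\tag{2.1}$$
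where $\gamma+\gamma'\in\Delta$ and the sign $\kappa$ is defined by $\Gamma_\gamma\Gamma_{\gamma'}=\kappa\Gamma_{\gamma+\gamma'}$.

The gravitino variables are $\Phi^a\propto g^{1/4}\Gamma^a\psi^a$ (no sum). We use three standard properties of the classical theory.

**(C1)** With the lapse rescaled by $g^{-1/2}$, the constraints are polynomials in $\pi_a,p_\alpha,\Phi$ with constant coefficients. The supersymmetry constraint is [8]
$$\pi_a\Phi^a-\sum_{\alpha\in\Delta}p_\alpha\Gamma_\alpha\,\alpha_a\Phi^a+(\text{cubic in }\Phi).$$

**(C2)** Reflecting one axis while reversing the sign of $B$ is a symmetry. It multiplies every $\Phi^b$ by the same $\Gamma^a$. We denote by $F$ the finite group generated by the $\Gamma^a$.

**(C3)** By local supersymmetry [1], the bracket of two supersymmetry constraints is a multiple of the Hamiltonian plus terms $\Phi\times(\text{supersymmetry constraint})$. After the shift of $\psi_0$ that defines the coset gauge, the Hamiltonian has no term $\pi\Phi\Phi$ [3,4].

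## 3. Quantization

The gravitino operators generate the Clifford algebra of $W=V\otimes\Sigma$, with $ww'+w'w=2(w,w')$ and $\Phi^a_A=\beta^a\otimes e_A/\sqrt2$. Weyl ordering identifies this algebra with $\Lambda W$. We write $\iota_w$ for contraction.

For a commuting spinor $\varepsilon$, set $\partial=\beta^a\partial_a$ and $a_\alpha=\alpha\otimes\Gamma_\alpha\varepsilon$. Up to a constant factor, the quantum constraint is
$$S(\varepsilon)=\partial\otimes\varepsilon+\sum_{\alpha\in\Delta}a_\alpha E_\alpha+C(\varepsilon),\qquad C(\varepsilon)\in\Lambda^3W.\tag{3.1}$$
Any other $F$-invariant ordering adds a term $u\otimes\varepsilon$ with $u\in V$. Rescaling the wave function by $e^{u(\beta)}$ removes it, so the squared mass does not depend on this choice.

For a real root $\alpha$, define $j_\alpha\in\Lambda^2W$ by
$$\iota_{v\otimes s}\,j_\alpha=\big(v-2(v\cdot\alpha)\alpha\big)\otimes\Gamma_\alpha s .$$
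The operators $-j_\alpha/4$ represent the generators of $K(E_{10})$.

> **Theorem.** Let $Y$ be the cubic term defined in (5.1)–(5.3).
>
> (a) The cubic term of $D=11$ supergravity is $C=Y/8$.
>
> (b) There are elements $\lambda_A(\varepsilon)\in W$, given by (4.3), such that
> $$S(\varepsilon)^2=|\varepsilon|^2H+\sum_A\lambda_A(\varepsilon)\,S(e_A),\tag{3.2}$$
> $$H=\big(\partial+\tfrac14\varrho\big)^2+\sum_{\alpha\in\Delta}\big(2E_\alpha^2+\tfrac12j_\alpha E_\alpha\big)-\mu^2,\qquad \mu^2=620.\tag{3.3}$$
>
> (c) The constraints have nonzero solutions $e^{k(\beta)}\Psi_0$, with $\Psi_0$ constant, if and only if $(k+\varrho/4)^2=620$. For generic such $k$, these solutions form a space of dimension $2^{128}$.

The constraints stand on the right in (3.2), as Dirac quantization requires. In the notation of [5], $-H$ corresponds to $2\hat H$, and $\varpi=-\varrho/4$. Properties (C1)–(C3) are used only for part (a).

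Distinct roots of $\Delta$ have product $0$ or $\pm1$, so the $a_\alpha$ are mutually orthogonal. They are also orthogonal to $V\otimes\varepsilon$. Using (2.1),
$$\begin{aligned}S(\varepsilon)^2={}&|\varepsilon|^2\Big(\partial^2+2\sum_\alpha E_\alpha^2\Big)+2\iota_{\partial\otimes\varepsilon}C+(C^2)_4-(C,C)\\&+\sum_\alpha\Big(2\iota_{a_\alpha}C-(\alpha\otimes\varepsilon)\wedge a_\alpha-\sum_{\gamma+\gamma'=\alpha}\kappa\,a_\gamma\wedge a_{\gamma'}\Big)E_\alpha .\end{aligned}\tag{3.4}$$
The inner sum is over unordered pairs, and $(C^2)_4=\sum_w\iota_wC\wedge\iota_{w^*}C$, with $w,w^*$ running over dual bases.

Classical closure therefore requires, for all $v\in V$, all $\alpha\in\Delta$ and some $\ell_\alpha\in\Lambda^2W$,
$$2\iota_{v\otimes\varepsilon}C(\varepsilon)=\sum_A\lambda_A\wedge(v\otimes e_A),\tag{I}$$
$$\mathcal E_\alpha C:=2\iota_{a_\alpha}C-\sum_A\lambda_A\wedge(\alpha\otimes\Gamma_\alpha e_A)=(\alpha\otimes\varepsilon)\wedge a_\alpha+\sum_{\gamma+\gamma'=\alpha}\kappa\,a_\gamma\wedge a_{\gamma'}+|\varepsilon|^2\ell_\alpha.\tag{II}$$
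The remaining classical term,
$$\mathcal D[C]=(C^2)_4-\sum_A\lambda_A\wedge C(e_A),$$
must equal $|\varepsilon|^2$ times the quartic part of $H$.

## 4. Structure of the cubic terms

For an antisymmetric monomial $N$ and any monomial $M$, define tensors on $\Sigma$ by
$$[N]=(Ns_1,s_2)(Ns_3,s_4),\qquad\{M\}=(Ms_1,s_3)(Ms_2,s_4)-(Ms_1,s_4)(Ms_2,s_3).$$
Then $\Omega_N=[N]-\{N\}$ is a four-form. The tensor $[N]^\circ=[N]-\frac13\Omega_N$ has the symmetries of a curvature tensor, and so does $\{M\}$ for symmetric $M$. Let $\chi(M,N)=\pm1$ according as $M$ and $N$ commute or anticommute. On spinors of dimension $n$, completeness of the antisymmetric monomials gives
$$\{M\}=\frac2n\sum_N\chi(M,N)[N].\tag{4.1}$$

Call a linear map $X:\Sigma\to\Lambda^3W$ *admissible* if it is $F$-invariant and satisfies (I) for some $\lambda$. Any two independent vectors $v$ in (I) already determine $\lambda$.

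**Lemma 1.** The admissible terms are those of the form
$$X(\varepsilon)(u_1\otimes s_1,u_2\otimes s_2,u_3\otimes s_3)=\sum_{\rm cyclic}(u_1\cdot u_2)R_{u_3}(s_1,s_2,\varepsilon,s_3)+T_{u_1u_2u_3}(s_1,s_2,\varepsilon,s_3).\tag{4.2}$$
Here $R_u$ is an $F$-invariant curvature tensor linear in $u$, and $T$ is an $F$-invariant four-form, symmetric and trilinear in the $u_i$. Writing $\lambda_s=\sum_A s_A\lambda_A$, one has
$$(\lambda_s,u\otimes s')=-2R_u(\varepsilon,s,\varepsilon,s').\tag{4.3}$$

*Proof.* Substitution shows that (4.2) and (4.3) solve (I). Conversely, distinct monomials carry distinct characters of $F$. Hence, for some $u_M\in V$,
$$\lambda_A=\sum_{M\ \rm symmetric}(\varepsilon,M\varepsilon)\,u_M\otimes Me_A.\tag{4.4}$$
So $(\lambda_s,u\otimes s')$ is symmetric in $s,s'$. Contracting (I) with $v\otimes\varepsilon$ for null $v$ gives $(\lambda_s,v\otimes\varepsilon)=0$, and null vectors span $V$. These two properties characterize tensors of the form (4.3).

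After subtracting the $R$ term, we have $\iota_{v\otimes\varepsilon}X(\varepsilon)=0$. The remainder is thus antisymmetric in all four spinors. ∎

We specify $T$ by the cubic polynomial $T(u)=T_{uuu}$. The basic example is $t_\alpha=j_\alpha\wedge a_\alpha$, defined for every real root. It has
$$R_u=(\alpha\cdot u)[\Gamma_\alpha]^\circ,\qquad T(u)=f_\alpha\Omega_{\Gamma_\alpha},\qquad f_\alpha=(\alpha\cdot u)\big(u^2-2(\alpha\cdot u)^2\big),$$
and $\lambda_A=-2(\Gamma_\alpha\varepsilon)_A\,a_\alpha$. Since $\iota_{a_\alpha}j_\alpha=3\alpha\otimes\varepsilon$, direct contraction gives
$$\mathcal E_\alpha t_\alpha=8(\alpha\otimes\varepsilon)\wedge a_\alpha+4|\varepsilon|^2j_\alpha,\qquad \mathcal E_{\gamma+\gamma'}t_\gamma=4\kappa\,a_\gamma\wedge a_{\gamma'}.\tag{4.5}$$

Let $J_\alpha$ act on $\Sigma$ as $\frac12\Gamma_\alpha$, and on $W$ by $J_\alpha w=\frac12\iota_wj_\alpha$. Then $r_\alpha=e^{\pi J_\alpha/2}$ is the Weyl reflection on $V$, tensored with $e^{\pi\Gamma_\alpha/4}$ [4]. It sends $t_\gamma$ to $t_{r_\alpha\gamma}$ and conjugates $J_\gamma$ to $\pm J_{r_\alpha\gamma}$. Note that $t_{-\gamma}=-t_\gamma$.

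**Lemma 2.** An admissible, $r_\alpha$-invariant $X$ is $J_\alpha$-invariant if the following two conditions hold:

- $T(\alpha)=0$.
- For every $v\perp\alpha$, the tensor $2R_v+T_{\alpha\alpha v}$ is unchanged when $\Gamma_\alpha$ acts on both of its first two arguments.

In particular, $t_\gamma+t_{r_\alpha\gamma}$ is $J_\alpha$-invariant when $\alpha\cdot\gamma=\pm1$.

*Proof.* Diagonalize $\Gamma_\alpha$. The argument $\varepsilon$ and the arguments in $\alpha^\perp\otimes\Sigma$ carry $J_\alpha$-charge $\pm\frac12$. Those in $\alpha\otimes\Sigma$ carry $\mp\frac32$. Invariance under $r_\alpha$ makes the total charge a multiple of 4. A nonzero charge then needs either three arguments along $\alpha$, or two with equal charges. The two conditions remove these components.

For $t_\gamma$ one has $T(\alpha)=0$ and $2R_v+T_{\alpha\alpha v}=2(\gamma\cdot v)\{\Gamma_\gamma\}$. The sum $\{\Gamma_\gamma\}+\{\Gamma_\gamma\Gamma_\alpha\}$ has the required invariance. ∎

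**Lemma 3.** If $X$ is admissible and $J_\alpha$-invariant, then $\lambda$ is $J_\alpha$-invariant and $\mathcal E_\alpha X=0$.

*Proof.* The equations (I) with $v\perp\alpha$ are covariant under $J_\alpha$, and they determine $\lambda$. Now apply $e^{\varphi J_\alpha}$ to (I) with $v=\alpha$, and rename the rotated spinors. This gives
$$2\iota_{\alpha\otimes e^{-2\varphi\Gamma_\alpha}\varepsilon}X(\varepsilon)=\sum_A\lambda_A\wedge(\alpha\otimes e^{-2\varphi\Gamma_\alpha}e_A).$$
Take $\varphi=-\pi/4$. ∎

## 5. Hidden Kac–Moody structure of the supersymmetry constraint

Introduce the null vectors $x=\beta^1+\dots+\beta^9$ and $y=x+\alpha_9$, with $x\cdot y=-1$. They are orthogonal to the $E_8$ system generated by $\alpha_1,\dots,\alpha_7,\alpha_{10}$. If $\theta$ is its highest root, then $\alpha_8=x-\theta$.

Write $\xi=x\cdot u$ and $\eta=y\cdot u$, and let $\bar u$ be the $E_8$ component of $u$. Thus $u^2=\bar u^2-2\xi\eta$. Set $\sigma_x=\Gamma_x$, $\sigma_y=\Gamma_y$ and $I=\sigma_x\sigma_y=\pm\Gamma_{\alpha_9}$. Sums over $\gamma>0$ run over the 120 positive roots of $E_8$. With $K_\sigma=\sum_{\gamma>0}(\gamma\cdot u)^2\,\Omega_{\Gamma_\gamma\sigma}$, define
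$$Y=\sum_{\gamma>0}t_\gamma+t_{\alpha_9}+Z,\tag{5.1}$$
where $Z$ is the admissible term with
$$R^Z_u=-(\xi+\eta)\big(2\{1\}+[I]^\circ\big)-2\xi\{\sigma_y\}-2\eta\{\sigma_x\},\tag{5.2}$$
$$T^Z(u)=2(\xi+\eta)K_1-\xi K_{\sigma_x}-\eta K_{\sigma_y}+(\xi+\eta)\big(5u^2+2(\xi+\eta)^2\big)\Omega_I.\tag{5.3}$$

Below, a subscript $i$ on $r$, $t$ or $J$ stands for $\alpha_i$.

**Proposition 4.** For every simple root, $Y-t_i$ is $J_i$-invariant. In particular,
$$r_iY=Y-2t_i.\tag{5.4}$$

Compare $r_i(2\varrho)=2\varrho-2\alpha_i$. In this sense $Y$ replaces the divergent sum of $t_\alpha$ over the positive real roots of $E_{10}$.

*Proof.* We first prove (5.4). A simple reflection of $E_8$ fixes $Z$ and $t_9$, and permutes the positive $E_8$ roots other than its own. The reflection $r_9$ exchanges $x$ with $y$ and $\sigma_x$ with $\pm\sigma_y$, so it fixes $Z$ and each $t_\gamma$. The remaining case, $r_8$, is computed in Appendix B.

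Next take $\alpha=\alpha_9$. Each $t_\gamma$ is $J_9$-invariant, because $\gamma\perp\alpha_9$ and $\Gamma_\gamma$ commutes with $I$. For $Z$, we have $T(\alpha)=0$. The tensor $2R_v+T_{\alpha\alpha v}$ vanishes for $v$ in the $E_8$ subspace. For $v=x+y$, one finds $T_{\alpha\alpha v}=-\frac{20}3\Omega_I$, and hence
$$2R_v+T_{\alpha\alpha v}=8\big(\{1\}+\{I\}\big)+4\big(\{\sigma_x\}+\{\sigma_y\}\big)-4[I].$$
Lemma 2 applies, so $Y-t_9$ is $J_9$-invariant.

Finally, let $\alpha_i\cdot\alpha_j=-1$. By (5.4), the term $X=Y-t_i-t_j-t_{\alpha_i+\alpha_j}$ is fixed by $r_i$ and $r_j$. By Lemma 2, $X$ is $J_i$-invariant exactly when $Y-t_i$ is, and likewise for $j$. Since $r_ir_j$ conjugates $J_i$ to $\pm J_j$, the property passes from $i$ to $j$. The Dynkin diagram is connected. ∎

**Corollary 5.** For each $\alpha\in\Delta$, the term $Y-t_\alpha-\sum_{\gamma+\gamma'=\alpha}(t_\gamma+t_{\gamma'})$ is $J_\alpha$-invariant.

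*Proof.* We use induction on the height. A non-simple $\alpha\in\Delta$ equals $r_i\alpha'=\alpha'+\alpha_i$ for some $i\le9$ and $\alpha'\in\Delta$. Apply $r_i$ to the statement for $\alpha'$. The decompositions of $\alpha'$ map onto all decompositions of $\alpha$ except $\alpha_i+\alpha'$. The extra term $2t_i$ from (5.4) differs from $t_i+t_{\alpha'}$ by $t_i+t_{r_\alpha\alpha_i}$, which is invariant by Lemma 2. ∎

## 6. Supersymmetry algebra and the quantum Hamiltonian

Set $C=Y/8$. Condition (I) holds by construction. Corollary 5, Lemma 3 and (4.5) give (II), with $\ell_\alpha=\frac12j_\alpha$.

### 6.1 Vanishing of the quartic term

Fix a simple root $\alpha$ and drop its label. Write $Y=X+t$, where $X$ is $J$-invariant. This means $J\cdot X(\varepsilon)=\frac12X(\Gamma\varepsilon)$. Using $\iota_wt=2Jw\wedge a+(w,a)j$, the part of $\mathcal D[X+t]$ bilinear in $X$ and $t$ is
$$2\big(2J\cdot X(\varepsilon)-X(\Gamma\varepsilon)\big)\wedge a+j\wedge\mathcal E_\alpha X=0 .$$
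The term $\mathcal D[X]$ is $J$-invariant by Lemma 3. So is
$$\mathcal D[t]=2|\varepsilon|^2\,j\wedge j+8\,j\wedge(\alpha\otimes\varepsilon)\wedge a .$$
Therefore $\mathcal D[Y]\in S^2\Sigma\otimes\Lambda^4W$ is invariant under all ten $J_i$. This is the origin of the Kac–Moody invariance of the quartic term.

On $W$, the $J_i$ generate the whole simple algebra $\mathfrak{so}(288,32)$ [10]. On $\Sigma$, they act within the smaller algebra $\mathfrak{so}(32)$. The ideal acting trivially on $\Sigma$ therefore still maps onto $\mathfrak{so}(288,32)$. For each $\varepsilon$, the four-form $\mathcal D[Y](\varepsilon)$ is invariant under this orthogonal algebra. No nonzero four-form has that property, so
$$\mathcal D[C]=0.\tag{6.1}$$

### 6.2 Absence of anomaly

The operator product $\sum_A\lambda_AS(e_A)$ differs from the classical wedge product by three contractions.

The contraction with the $E_\alpha$ term is $\sum_A(\lambda_A,\alpha\otimes\Gamma_\alpha e_A)$. It vanishes because (4.3) is symmetric in $s,s'$ and $\Gamma_\alpha$ is antisymmetric.

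The contraction with $C$ is the possible anomaly, since it is bilinear in fermions. By (4.4) and the polarized form of (I),
$$\sum_A\iota_{\lambda_A}C(e_A)=\sum_M(\varepsilon,M\varepsilon)\sum_{A,B}M_{AB}\,\iota_{u_M\otimes e_B}C(e_A)=16\sum_M(\varepsilon,M\varepsilon)\sum_A(u_M\otimes Me_A)\wedge(u_M\otimes e_A).$$
This is zero because each $M$ is symmetric.

For the contraction with $\partial$, use $F$-invariance to write $\sum_AR_u(\varepsilon,e_A,\varepsilon,e_A)=(\nu\cdot u)|\varepsilon|^2$. The term $t_\alpha$ has $\nu=\alpha$. By (5.4), the term $Y$ then has $\nu=2\varrho$. The contraction is thus $-\frac12|\varepsilon|^2\varrho\cdot\partial$.

Also by $F$-invariance, $(X(\varepsilon),X'(\varepsilon))=\langle X,X'\rangle|\varepsilon|^2$ for a constant $\langle X,X'\rangle$. Comparing with (3.4), we obtain (3.2) and (3.3) with
$$\mu^2=\tfrac1{16}\varrho^2+\tfrac1{64}\langle Y,Y\rangle.\tag{6.2}$$

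## 7. The squared-mass term

Contracting (4.2) with itself and using the cyclic identity for $R$ gives
$$192\,\langle X,X'\rangle=27\langle R,R'\rangle+\langle T,T'\rangle,$$
where all indices on the right are contracted. For symmetric monomials $\sigma,\sigma'$, the needed traces are
$$\langle[N]^\circ,[N']^\circ\rangle=\tfrac{64}3(32\delta+\chi),\qquad\langle\Omega_N,\Omega_{N'}\rangle=192(16\delta-\chi),$$
$$\langle\{\sigma\},\{\sigma'\}\rangle=64(32\delta-\chi),\qquad\langle\{\sigma\},[N]^\circ\rangle=64\chi .$$
Here $\delta=1$ if the two monomials agree up to sign, and $\delta=0$ otherwise.

For roots with $\alpha\cdot\gamma=k$, one has $\langle f_\alpha,f_\gamma\rangle=4k(k^2-1)$. Hence $\langle t_\alpha,t_\alpha\rangle=558$, and $\langle t_\alpha,t_\gamma\rangle=-3k$ for $|k|\le1$. The sum of the positive $E_8$ roots has square 2480, so
$$\Big\langle\sum_{\gamma>0}t_\gamma,\sum_{\gamma>0}t_\gamma\Big\rangle=120\cdot564-3\cdot2480=60240 .$$
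The three pieces of (5.1) are mutually orthogonal. Indeed, $Z$ is even and $t_\gamma$ is odd under $r_\gamma$, and the same holds for $r_9$.

From (5.2), $\langle R^Z,R^Z\rangle=-2(7680+704)=-16768$.

Let $\hat K_\sigma$ be the part of $K_\sigma$ traceless in $\bar u$. By (A.2),
$$T^Z=\xi(2\hat K_1-\hat K_{\sigma_x})+\eta(2\hat K_1-\hat K_{\sigma_y})+\big(2\xi^3+2\eta^3-4\xi^2\eta-4\xi\eta^2-(\xi+\eta)\bar u^2\big)\Omega_I .$$
The last polynomial has squared norm $2(-4-\frac{16}3-\frac83)=-24$.

For fixed $\gamma$, we have $\sum_{\gamma'>0}\big((\gamma\cdot\gamma')^2-\frac12\big)\chi(\Gamma_\gamma,\Gamma_{\gamma'})=\frac72-28-\frac{63}2=-56$. With $c=120\cdot192\cdot56$, this gives
$$\langle\hat K_\sigma,\hat K_\sigma\rangle=2c,\qquad\langle\hat K_1,\hat K_{\sigma_x}\rangle=\langle\hat K_1,\hat K_{\sigma_y}\rangle=c,\qquad\langle\hat K_{\sigma_x},\hat K_{\sigma_y}\rangle=-c .$$
The $\hat K$ terms therefore contribute $-\frac23(8-2-2-1)c=-2c$. Altogether,
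$$\langle Z,Z\rangle=\frac{-27\cdot16768-24\cdot2880-2c}{192}=-16158 .$$
Thus $\langle Y,Y\rangle=60240+558-16158=44640$, and (6.2) gives
$$\mu^2=-\tfrac{155}2+\tfrac{1395}2=620 .$$
This completes the proof of part (b).

## 8. Identification with supergravity

By (C1)–(C3), the cubic term of supergravity is admissible and satisfies (II) for some $\ell_\alpha$. Its difference from $Y/8$ falls under the following statement, which proves part (a).

**Proposition 6.** If $X$ is admissible and $\mathcal E_\alpha X=|\varepsilon|^2\ell_\alpha$ for all $\alpha\in\Delta$, then $X=0$.

*Proof.* Write $\Gamma=\Gamma_\alpha$. By $F$-invariance, $\ell_\alpha(u\otimes s,u'\otimes s')$ is $(\Gamma s,s')$ times a bilinear form in $u,u'$. From (4.2),
$$\begin{aligned}\tfrac12\mathcal E_\alpha X(u\otimes s,u'\otimes s')={}&(\alpha\cdot u)\big[R_{u'}(\Gamma\varepsilon,s,\varepsilon,s')+R_{u'}(\varepsilon,\Gamma s,\varepsilon,s')\big]-(u,s\leftrightarrow u',s')\\&+(u\cdot u')R_\alpha(s,s',\varepsilon,\Gamma\varepsilon)+T_{\alpha uu'}(\varepsilon,\Gamma\varepsilon,s,s').\end{aligned}\tag{8.1}$$

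*Step 1: $R$ is proportional to $\{1\}$.* Take $u=\alpha$, $u'=v\perp\alpha$ and $s=s'$. Then (8.1) says that $R_v(\varepsilon,s,\varepsilon,s)$, and hence $R_v$, is invariant under $e^{\varphi\Gamma}$.

The vectors $x_a=\sum_b\beta^b-\beta^a$ form a basis of $V$. Put $n_a=\Gamma_{x_a}$. The roots of $\Delta$ not involving the index $a$ are orthogonal to $x_a$. Their matrices generate the 240 antisymmetric monomials in nine Dirac matrices. These span the algebra $\mathfrak{so}(16)\oplus\mathfrak{so}(16)$ commuting with $n_a$. The curvature tensors invariant under this algebra and under $F$ are spanned by $\{1\}$ and $\{n_a\}$. So $R_{x_a}=\zeta_a\{1\}+q_a\{n_a\}$.

Now $x_a-x_b$ is orthogonal to $\alpha=\beta^a+\beta^b+\beta^c$, whose matrix anticommutes with $n_a$ and $n_b$. Hence
$$q_a\big(\{n_a\}-\{n_a\Gamma\}\big)=q_b\big(\{n_b\}-\{n_b\Gamma\}\big).$$
These four tensors are independent, by the traces in Sec. 7. So $q_a=0$, and $R_u=(\zeta\cdot u)\{1\}$ for some $\zeta\in V$.

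*Step 2: $R=0$.* Put $c_\alpha(u,u')=(\alpha\cdot u)(\zeta\cdot u')+(\alpha\cdot u')(\zeta\cdot u)-(\zeta\cdot\alpha)(u\cdot u')$. Equation (8.1) now says that
$$\big(T_{\alpha uu'}+c_\alpha(u,u')\,\Omega_\Gamma\big)(\varepsilon,\Gamma\varepsilon,s,s')$$
is a multiple of $|\varepsilon|^2(\Gamma s,s')$. Setting $s=\varepsilon$ shows that the multiple is zero.

By $F$-invariance, $T=\sum_Ng_N[N]$ with symmetric trilinear forms $g_N$. The factor $(N\varepsilon,\Gamma\varepsilon)$ is nonzero exactly for the $N$ that commute with $\Gamma$. For such $N\ne\pm\Gamma$, Eq. (4.1) gives $g_N(\alpha,u,u')=c_\alpha(u,u')/16$.

Choose a second root $\alpha'\in\Delta$, and a third monomial $N$ commuting with $\Gamma_\alpha$ and $\Gamma_{\alpha'}$. The symmetry of $g_N$ gives $(\zeta\cdot\alpha')\alpha=(\zeta\cdot\alpha)\alpha'$. Thus $\zeta\cdot\alpha=0$ for every $\alpha$, and $\zeta=0$.

*Step 3: $T=0$.* We now have $g_N(\alpha,\cdot,\cdot)=0$ whenever $\Gamma_\alpha$ commutes with $N$. Antisymmetric monomials have degree 2, 3, 6, 7 or 10.

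In the first four cases the commuting roots span $V$. The roots $\beta^b-\beta^a$ with both indices inside, or both outside, the index set of $N$ span eight dimensions. The three-form roots supply the other two, through overlaps 0 and 2 for even degree, or 1 and 3 for odd degree.

So $T$ is a multiple of $[\Gamma^1\cdots\Gamma^{10}]$. This tensor is not a four-form, so $T=0$. ∎

## 9. Plane-wave solutions

On $\Psi=e^{k(\beta)}\Psi_0$, all the $E_\alpha$ vanish. The constraints become the exact matrix equations $S_A\Psi_0=0$, where $S_A=k\otimes e_A+C(e_A)$ acts on the Clifford module $\mathbb H$ of dimension $2^{160}$. By (3.2), a nonzero solution requires $(k+\varrho/4)^2=620$.

On this complex quadric, consider the maps $\mathbb H\to\mathbb H\otimes\Sigma\to\mathbb H\otimes S^2\Sigma$ given by
$$\Psi_0\mapsto(S_A\Psi_0),\qquad(\Psi_A)\mapsto\Big(S_A\Psi_B+S_B\Psi_A-2\sum_C\lambda_C(e_A,e_B)\Psi_C\Big).$$
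Their composite is zero, by the polarized form of (3.2).

Divide both maps by the coordinate norm $|k|$, and let $k/|k|$ tend to a null vector $n$. The $S_A/|k|$ tend to the 32 anticommuting operators $n\otimes e_A$. The space $\mathbb H$ is a free module over the exterior algebra that they generate. The limiting sequence is therefore an exact Koszul sequence, and its first map has kernel of dimension $2^{160-32}$.

Ranks cannot drop under a small perturbation. They cannot rise either, because their sum is bounded by $\dim(\mathbb H\otimes\Sigma)$ and the limit attains this bound. The kernel thus has dimension $2^{128}$ for all large $k$ on the quadric. The quadric is irreducible, so this is the generic dimension, and at special points the kernel can only be larger. This proves part (c).

In particular, $k=-\varrho/4+i\pi'$ with real $\pi'$ gives propagating waves with timelike momentum, $\pi'^2=-620$.

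## 10. Comparison with four dimensions

The following two checks are not used in the proofs.

First, the same method reproduces the constants of [5]. There $\dim V=3$, $\dim\Sigma=4$, and the root $2\beta^1$ has $\Gamma=\gamma^5$. Let $\mathsf e_k$ be the elementary symmetric polynomials in $u^a=\beta^a\cdot u$. Equation (5.4) is solved by the sum of the three symmetry-wall terms $t_\alpha$ and a term with
$$R_u=-\sum_{\rm cyclic}(u^3+\mathsf e_1)[\gamma^{12}]^\circ-2\mathsf e_1[\gamma^5]^\circ,\qquad T=(4\mathsf e_1^3-14\mathsf e_1\mathsf e_2+6\mathsf e_3)\,\Omega_{\gamma^{12}} .$$
These two pieces have squared norms $72$ and $-78$, and $\varrho^2=-\frac{23}2$. Formula (6.2) gives $-\frac{13}{16}$, which is exactly the average of (1.1) over the 64 states. Likewise $-\varrho/4=(1,\frac34,\frac12)$ is the vector $\varpi$ of [5].

Second, a heuristic classical argument recovers the coefficient $\frac78$. The truncation to simple $D=4$ supergravity freezes the seven components of $B$ along the internal $G_2$-invariant three-form. Zero velocity means $E_\alpha=-j_\alpha/8$, and on the truncated fermions $j_\alpha=\pm2i(N_F-3)$. Each of the seven roots then contributes $-\frac18(N_F-3)^2$ to $\mu^2$. The total agrees with (1.1), with nothing left over for an eleven-dimensional quartic term.

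## 11. Summary and conclusions

For $D=11$ supergravity on a flat torus, with all fermionic nonlinearities retained, we have shown the following.

1. The cubic term of the supersymmetry constraint is $Y/8$, given by (5.1)–(5.3). It obeys the $E_{10}$ relation (5.4).
2. The 32 quantum constraints close without anomaly.
3. The quartic term of the Hamiltonian is $K(E_{10})$-invariant, and therefore zero.
4. The squared mass equals $620$ on all $2^{160}$ fermionic states.
5. Plane waves on the mass shell generically carry $2^{128}$ polarizations.

The bounce mechanism of [5] requires $\mu^2<0$, so it is not available in this model. We have not included spatial curvature or magnetic flux, classified the solutions with $E_\alpha\Psi\neq0$, or constructed a positive physical inner product.

## Appendix A. $E_8$ identities

Write $\Sigma=U\otimes\mathbb R^2$, with $\sigma_x,\sigma_y,I$ acting on the second factor. The 120 matrices $\Gamma_\gamma$ form an orthogonal basis of the antisymmetric matrices on $U=\mathbb R^{16}$. Completeness gives
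$$\sum_{\gamma>0}[\Gamma_\gamma]=4\big(\{1\}+\{\sigma_x\}+\{\sigma_y\}+\{I\}\big).\tag{A.1}$$
For $\Gamma_\gamma\sigma_x$ in place of $\Gamma_\gamma$, the last two signs are reversed, and similarly for $\Gamma_\gamma\sigma_y$. Antisymmetrizing,
$$-\sum_{\gamma>0}\Omega_{\Gamma_\gamma}=\sum_{\gamma>0}\Omega_{\Gamma_\gamma\sigma_x}=\sum_{\gamma>0}\Omega_{\Gamma_\gamma\sigma_y}=8\Omega_I.\tag{A.2}$$

On $U$, Eq. (4.1) with $n=16$ reads
$$\Omega_{\Gamma_\gamma}=\tfrac14\sum_{\gamma'>0}\big((\gamma\cdot\gamma')^2-\tfrac12\big)[\Gamma_{\gamma'}].$$
The right side is linear in the traceless part of $\gamma\otimes\gamma$, and these tensors span all traceless symmetric tensors. So $\sum_{\gamma>0}q(\gamma,\gamma)[\Gamma_\gamma]$ is a four-form on $U$ for every traceless $q$. This has three consequences on $\Sigma$.

**(i)** Write $\Omega_{\Gamma_\gamma}=P_\gamma+Q_\gamma$ and $\Omega_{\Gamma_\gamma\sigma_x}=P_\gamma-Q_\gamma$. Then $P_\gamma$ is the sum of the corresponding four-forms on the two eigenspaces of $\sigma_x$. It is therefore linear in the traceless part of $\gamma\otimes\gamma$. By (A.2), $\Omega_I=-\frac18\sum_{\gamma>0}Q_\gamma$.

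**(ii)** For traceless $q$, the tensor $\sum_{\gamma>0}q(\gamma,\gamma)\big([\Gamma_\gamma]+[\Gamma_\gamma\sigma_x]\big)$ is a four-form.

**(iii)** One has $K_1-K_{\sigma_x}-K_{\sigma_y}=-6\bar u^2\,\Omega_I$. The traceless part vanishes because $(e,e)^2=(e,\sigma_xe)^2+(e,\sigma_ye)^2$ for $e\in\mathbb R^2$. The trace part follows from (A.2).

## Appendix B. The reflection $r_8$

Put $\alpha=x-\theta$ and $\Gamma=\Gamma_\theta\sigma_x$. Define
$$m=\theta\cdot u,\qquad z=\alpha\cdot u=\xi-m,\qquad w=\eta-\tfrac12m,\qquad\bar u=\tfrac12m\theta+u_\perp .$$
The reflection reverses $z$ and fixes $\xi$, $w$, $u_\perp$ and $u^2$.

The positive $E_8$ roots consist of $\theta$, 63 roots orthogonal to $\theta$, and 56 roots $\gamma=\theta/2+b$. The set of vectors $b\perp\theta$ is symmetric under $b\to-b$. Up to signs, $r_8$ makes the exchanges
$$\sigma_y\leftrightarrow\Gamma_\theta I,\qquad I\leftrightarrow\Gamma_\theta\sigma_y,\qquad\Gamma_\gamma\leftrightarrow\Gamma_{\theta-\gamma}\sigma_x\quad(\gamma\cdot\theta=1).$$
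It fixes $1$, $\sigma_x$, $\Gamma_\theta$, and the matrices $\Gamma_\gamma$ with $\gamma\perp\theta$. We must show that the $r_8$-odd part of $Y$ is $t_\alpha$.

**The tensor $R$.** We work modulo four-forms, so that $[N]\equiv\{N\}$. The terms from the 63 roots are invariant. By (ii), so is $\sum_{56}(b\cdot u)[\Gamma_\gamma]$.

Apply (A.1) with and without $\Gamma_\theta$ inserted in the first two arguments. Subtracting gives
$$\sum_{56}[\Gamma_\gamma]=2\sum_{\tau=1,\sigma_x,\sigma_y,I}\big(\{\tau\}-\{\Gamma_\theta\tau\}\big).$$
The remaining terms of $R$ then add up to
$$-2(w+\xi)\{1\}-2w\{\sigma_x\}+(z-\xi)\{\Gamma\}-(\xi+z)\big(\{\sigma_y\}+\{I\}\big)-(\xi-z)\big(\{\Gamma_\theta\sigma_y\}+\{\Gamma_\theta I\}\big).$$
The odd part is $z\{\Gamma\}$, as required.

**The tensor $T$.** Eliminating $K_{\sigma_y}$ by (iii) gives
$$T(u)=\sum_{\gamma>0}f_\gamma\Omega_{\Gamma_\gamma}+(2\xi+\eta)K_1+(\eta-\xi)K_{\sigma_x}+4\xi(u^2+\xi^2)\Omega_I .$$
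With $\phi(t)=t\big(u^2+\frac32\xi^2-2t^2\big)$, property (i) turns this into
$$T(u)=\sum_{\gamma>0}\phi\big(\gamma\cdot u-\tfrac12\xi\big)Q_\gamma+\sum_{\gamma>0}\big(f_\gamma+(\xi+2\eta)(\gamma\cdot u)^2\big)P_\gamma .$$
We need the odd part to be $f_\alpha(P_\theta-Q_\theta)$, where $f_\alpha=z(u^2-2z^2)$.

Consider the $Q$ terms. The 63 roots give invariant terms. For the 56 roots, the argument of $\phi$ is $b\cdot u-z/2$, and $r_8Q_\gamma=-Q_{\theta-\gamma}$. Their sum is invariant because $\phi$ is odd. The root $\theta$ gives $\phi(\xi/2-z)Q_\theta$, whose odd part is $-f_\alpha Q_\theta$.

For the $P$ terms, property (i) lets us replace $P_\gamma$ by $\gamma\otimes\gamma$, modulo the $E_8$ metric. The reflection acts on these tensor indices by $\theta\to-\theta$. We use the standard moments
$$\sum_{\gamma>0}(\gamma\cdot u)^4=18(\bar u^2)^2,\qquad\sum_{56}(b\cdot u)^2=12u_\perp^2,\qquad\sum_{56}(b\cdot u)^4=6(u_\perp^2)^2,$$
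and their polarizations. After dropping the invariant terms $f_\gamma\,\gamma\otimes\gamma$ with $\gamma\perp\theta$, the sum becomes
$$12(\xi+2w)\,u_\perp\otimes u_\perp-12zw\,(\theta\otimes u_\perp+u_\perp\otimes\theta)+\big[-mu^2-m^3+3\xi m^2-3(2w+m)(\xi^2-z^2)\big]\,\theta\otimes\theta .$$
The first two terms are invariant. With $m=\xi-z$, the odd part of the bracket is $zu^2-2z^3=f_\alpha$. This proves (5.4) for $i=8$.
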